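\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\Z{\mathbb{Z}}
\newcommand\dd{\,\mathrm d}

\begin{document}

\title{A Direct Count of Hecke Eigenvalues of Each Sign in Short Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J\"a\"asaari has determined, under the Generalised Ramanujan--Petersson Conjecture, the order of magnitude of the number of positive and of negative Hecke eigenvalues of a self-dual Hecke--Maass cusp form for $\mathrm{SL}_n(\Z)$ in almost all short intervals. We give a direct proof of this theorem in its full range. The proof does not invoke the Matom\"aki--Radziwi{\l}{\l} theorem or any mean value theorem for multiplicative functions. Its arithmetic inputs are the automorphic prime number theorem, the Vinogradov--Korobov estimate, and an upper bound sieve.
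\end{abstract}

\maketitle

\section{Introduction}

\noindent A basic question about the Hecke eigenvalues of an automorphic form is how their signs are distributed. Fix $n\geq2$ and a self-dual Hecke--Maass cusp form $f$ for $\mathrm{SL}_n(\Z)$. Its normalised Hecke eigenvalues $A(m):=A(m,1,\dots,1)$ form a real-valued multiplicative function. Put
\[
\mathcal N_f^\pm(x):=\#\{m\leq x:\ \pm A(m)>0\},\qquad
\Delta_f(X):=\prod_{\substack{p\leq X\\ A(p)=0}}\left(1-\frac1p\right).
\]
Lower bounds for such counting functions were found by Lau and Wu \cite{LW} for holomorphic forms and by Liu and Wu \cite{LiuWu} in higher rank. The non-zero eigenvalues near $X$ are spaced about $\Delta_f(X)^{-1}$ apart, and J\"a\"asaari \cite[Theorem 1.2]{J} recently showed that both signs appear with the expected frequency in almost all intervals that are long compared with this spacing.

\begin{theorem}\label{main}
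Suppose that $f$ satisfies the Generalised Ramanujan--Petersson Conjecture. If $1\leq H\leq X/10$ and $H\Delta_f(X)\to\infty$ as $X\to\infty$, then, for either sign,
\[
\mathcal N_f^\pm(x+H)-\mathcal N_f^\pm(x)\asymp_f H\Delta_f(X)
\]
for all $x\in[X,2X]$ outside a set of measure $o(X)$.
\end{theorem}

\noindent The proof in \cite{J} rests on two deep general results. The theorem of Matom\"aki and Radziwi{\l}{\l} on sparsely supported multiplicative functions \cite[Corollary 1.1]{MR2} transfers the problem to long intervals. There the signs are shown to cancel by Tenenbaum's refinement of Hal\'asz's theorem \cite{T}, once a non-pretentiousness condition has been checked. Our purpose is to show that the whole argument, including what it imports from \cite{MR2} and \cite{T}, can be replaced by a few pages of classical analysis.

\begin{rem}
We use nothing about $A(m)$ except its multiplicativity and Lemma \ref{signs}. We do not pursue a rate of decay for the exceptional set, which the machinery of \cite{MR2} would provide.
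\end{rem}

\section{The strategy}

\noindent Long intervals require no cancellation. If $m=kp$ with $A(k)\neq0$ and $p$ a large prime, then the choice of $p$ gives $A(m)$ whichever sign we like, and such $m$ are already numerous enough (Lemma \ref{long}). This observation takes the place of Tenenbaum's theorem and the non-pretentiousness estimates in \cite{J}.

To pass to short intervals we bound the mean square of a Dirichlet polynomial $F(t)$. Here we borrow the central idea of Matom\"aki and Radziwi{\l}{\l} \cite{MR1}: one extracts prime factors from a sequence of ranges, sorts $t$ by the first range in which the prime sums are small, and amplifies by a power of a large prime sum from the previous range. The use of sieve majorants to retain the factor $\Delta_f(X)$ comes from \cite{MR2}. Our applications of Plancherel's theorem and of the Hal\'asz--Montgomery duality argument follow Soundararajan's exposition \cite{S}.

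Two devices make the proof short. First, we sort integers by the first short interval of each range that contains a prime factor, much as in Bourgain, Sarnak, and Ziegler \cite{BSZ}, and we truncate $F$ according to a \emph{rounded} size of $m$. Then $F$ factorises exactly, in any number of ranges at once, with no Ramar\'e weights and no error from separating variables. Second, for the few $t$ that survive all the ranges, we extract many large primes simultaneously. Each prime sum saves a constant factor simply because its coefficients are real, and the product of these savings tends to zero. This replaces both the Hal\'asz-type theorem and the large value estimate for prime sums that are needed at this point in \cite{MR1,MR2}.

\subsection{Organisation of the paper}
After fixing notation in Section 3, we state the three inputs in Section 4 and derive two moment bounds from the sieve. Section 5 contains the proof of Theorem \ref{main}.

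\section{Notation}

\noindent Implied constants may depend on $f$ but on nothing else, and $X$ is always sufficiently large. The letter $p$ denotes a prime, $e(u):=e^{2\pi iu}$, and $|E|$ is the Lebesgue measure of $E$. We write $\|G\|_E:=(\int_E|G(t)|^2\dd t)^{1/2}$ and $\|G\|_T:=\|G\|_{[-T,T]}$.

For a set $\mathcal Q$ of primes up to $X$, let $\delta(\mathcal Q):=\prod_{p\in\mathcal Q}(1-1/p)$, so that $\delta(\mathcal Q)\gg1/\log X$. An integer $m$ \emph{avoids} $\mathcal Q$ if there is no $p\in\mathcal Q$ with $p\,\|\,m$. We set
\[
\mathcal Z:=\{p\leq X:\ A(p)=0\},\qquad \Delta:=\delta(\mathcal Z)=\Delta_f(X).
\]
By multiplicativity, every $m$ with $A(m)\neq0$ avoids $\mathcal Z$.

\section{Preliminaries}

\subsection{Sums over primes}

The Generalised Ramanujan--Petersson Conjecture gives $|A(p)|\leq n$. It also implies Hypothesis H, so the automorphic prime number theorem \cite[Theorem 3]{WY} gives
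\begin{equation}\label{PNT}
\sum_{p\leq y}A(p)^2\log p=y+O\left(\frac y{\log y}\right),\qquad \sum_{p\leq y}A(p)\log p\ll\frac y{\log y}.
\end{equation}
We deduce a local form of the density estimate for the signs of $A(p)$ in \cite[Section 5]{J}.

\begin{lemma}\label{signs}
Let $\alpha:=1/(3n^2)$. If $y$ is large and $(\log y)^{-1/2}\leq\eta\leq1$, then $(y,e^\eta y]$ contains $\asymp\eta y/\log y$ primes, and each of the inequalities $\pm A(p)>0$ holds for a proportion at least $\alpha$ of them.
\end{lemma}

\begin{proof}
By the prime number theorem the interval contains $(1+o(1))(e^\eta-1)y/\log y$ primes. For $|u|\leq n$ we have $1_{\pm u>0}\geq(u^2\pm nu)/(2n^2)$. Take $u=A(p)$, sum over the interval with the weight $\log p=(1+o(1))\log y$, and apply \eqref{PNT}.
\end{proof}

\noindent The Vinogradov--Korobov zero-free region for $\zeta(s)$ gives, uniformly for $y\geq3$ and real $t$ (see \cite[Lemma 2.3]{S}),
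\begin{equation}\label{VK}
\sum_{p\leq y}p^{it}\ll\frac{y}{(1+|t|)\log y}+y\exp\left(-\frac{\log y}{(\log(y+|t|))^{0.7}}\right).
\end{equation}

\subsection{The sieve}

For each $p\leq X$, let $\Omega_p$ be a union of $\rho(p)p^2$ residue classes modulo $p^2$, where $\rho(p)\leq\min\{1/2,2/p\}$. The upper bound sieve \cite[Fundamental Lemma 6.3]{IK} and Mertens' theorem provide real numbers $\lambda_d$, supported on squarefree $d\leq X^{1/30}$, such that
\[
\lambda_1=1,\qquad|\lambda_d|\leq1,\qquad\sum_{d\mid k}\lambda_d\geq0\quad(k\geq1),\qquad
\sum_d\lambda_d\prod_{p\mid d}\rho(p)\ll\prod_{p\leq X}(1-\rho(p)).
\]
Let $w(m)$ be the sum of $\lambda_d$ over those $d$ for which $m\in\Omega_p$ for all $p\mid d$. Then $w\geq0$, and $w(m)=1$ if $m$ lies in no $\Omega_p$. Moreover, $w$ is a linear combination, with coefficients in $[-1,1]$, of at most $X^{1/10}$ indicator functions of residue classes with moduli at most $X^{1/10}$. Its mean value is $\ll\prod_{p\leq X}(1-\rho(p))$.

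Take $\Omega_p=\{m:p\,\|\,m\}$ for $p\in\mathcal Q$, so that $\rho(p)=1/p-1/p^2$, and $\Omega_p=\emptyset$ otherwise. Call the resulting weight $w_{\mathcal Q}$. Its mean value is $\ll\delta(\mathcal Q)$, and summing it over an interval $B$ of length $|B|\geq X^{1/2}$ gives
\begin{equation}\label{one}
\#\{m\in B:\ m\text{ avoids }\mathcal Q\}\ll\delta(\mathcal Q)|B|.
\end{equation}
Given $h\geq1$, we may also add $\{m:p\,\|\,m+h\}$ to $\Omega_p$ for each $p\in\mathcal Q$ not dividing $h$. This doubles $\rho(p)$, and so
\begin{equation}\label{two}
\#\{m\in B:\ m\text{ and }m+h\text{ avoid }\mathcal Q\}\ll\frac h{\varphi(h)}\,\delta(\mathcal Q)^2|B|.
\end{equation}

\subsection{Moment bounds}

\begin{lemma}\label{moments}
Let $M\geq X^{9/10}$ and $G(t)=\sum_mb_mm^{-1-it}$, where $|b_m|\leq1$ and $m$ runs over the integers in $[M,30M]$ that avoid $\mathcal Q$. Write $\delta=\delta(\mathcal Q)$.
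\begin{enumerate}
\item For $T\geq1$ we have $\|G\|_T^2\ll\delta^2+\delta T/M$.
\item If $E\subset[-X,X]$ and $|E|\leq X^{1/4}$, then $\|G\|_E\ll\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Majorise $1_{[-T,T]}$ by a Fej\'er kernel whose Fourier transform is supported in $[-1/T,1/T]$. By \eqref{one} and \eqref{two},
\[
\|G\|_T^2\ll\frac T{M^2}\sum_{|m-m'|\leq30M/T}|b_mb_{m'}|
\ll\frac TM\bigg(\delta+\delta^2\sum_{1\leq h\leq30M/T}\frac h{\varphi(h)}\bigg)\ll\frac{\delta T}M+\delta^2.
\]

(2) Fix a smooth $V\geq1_{[1,30]}$ supported in $[1/2,31]$, and let $W(t):=\sum_mw_{\mathcal Q}(m)V(m/M)m^{it}$. We have $\|G\|_E^2=\sum_m\overline{b_m}m^{-1}\int_EG(t)m^{it}\dd t$. Apply the Cauchy--Schwarz inequality and \eqref{one}, then expand the square and use $2|G(t)G(t')|\leq|G(t)|^2+|G(t')|^2$. This gives
\begin{equation}\label{dual}
\|G\|_E^4\ll\frac\delta M\sum_mw_{\mathcal Q}(m)V\Big(\frac mM\Big)\bigg|\int_EG(t)m^{it}\dd t\bigg|^2
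\leq\frac\delta M\|G\|_E^2\,\sup_{t\in E}\int_E|W(t-t')|\dd t'.
\end{equation}
For $q\leq X^{1/10}$, Poisson summation gives
\[
\sum_{m\equiv a\ (\mathrm{mod}\ q)}V\Big(\frac mM\Big)m^{it}=\frac{M^{1+it}}q\sum_{h\in\Z}e\Big(\frac{ah}q\Big)\int V(v)v^{it}e\Big(-\frac{hMv}q\Big)\dd v.
\]
The integral is $\ll|t|^{-1/2}$ for $0<|h|\leq q|t|/M$ by the second derivative test. Two integrations by parts show that it is $\ll(q/(hM))^2$ for larger $|h|$, and $\ll1/(1+t^2)$ for $h=0$. Thus the terms $h\neq0$ contribute $O(1+|t|^{1/2})$. When we sum over the residue classes that make up $w_{\mathcal Q}$, the factors $1/q$ in the terms $h=0$ combine to give the mean value of $w_{\mathcal Q}$. Hence
\[
W(t)\ll\frac{\delta M}{1+t^2}+X^{3/5}\qquad(|t|\leq2X).
\]
The supremum in \eqref{dual} is therefore $\ll\delta M+X^{17/20}\ll\delta M$, which proves (2).
\end{proof}

\section{Proof of Theorem \ref{main}}

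\noindent For $T\geq10$ we consider the normalised counts
\[
\Phi^\pm(x;T):=T\sum_{\substack{x<m\leq xe^{1/T}\\ \pm A(m)>0}}\frac1m.
\]
We estimate them directly for $T\leq U:=(\log X)^{1/3}$, and then compare larger $T$ with $U$.

\subsection{Long intervals}

\begin{lemma}\label{long}
For $10\leq T\leq U$ and every $x\in[X,2X]$ we have $\Phi^\pm(x;T)\asymp\Delta$.
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{one}. Let $k\leq X^{1/3}$ be squarefree with no prime factor in $\mathcal Z$, so that $A(k)\neq0$. By Lemma \ref{signs} there are $\gg X/(kT\log X)$ primes $p\in(x/k,e^{1/T}x/k]$ with $\pm A(k)A(p)>0$. Since $p>X^{2/3}$, the products $kp$ are all distinct and $A(kp)=A(k)A(p)$. Summing over these $k$ gives
\[
\Phi^\pm(x;T)\gg\frac1{\log X}\sum_k\frac1k\geq\frac1{\log X}\prod_{p\in\mathcal Z}\left(1+\frac1p\right)^{-1}\sum_{d\leq X^{1/3}}\frac{\mu(d)^2}d\gg\Delta.\qedhere
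\]
\end{proof}

\subsection{An exact factorisation}

Let $K$ be a large integer, let $X$ be large in terms of $K$, and let $J$ be the largest integer with $2^{J^2}\leq(\log X)^{0.9}$. Then $J^2\asymp\log\log X$, and both $2^{J^2}$ and $2^{J^2+J}$ are $(\log X)^{0.9+o(1)}$. For each \emph{level} $j\in\{K,\dots,J\}$ put
\[
z_j:=\exp\big(2^{j^2}\big),\qquad\mathcal R_j:=\big\{p\in\big(z_j,z_j^{2^j}\big]:\ A(p)\neq0\big\}.
\]
These sets are disjoint. Cut $(z_j,z_j^{2^j}]$ into $j^22^{j^2}(2^j-1)$ intervals $(y,ye^{1/j^2}]$. The intersection $I$ of such an interval with $\mathcal R_j$ is a \emph{cell} of level $j$, and we write $y_I:=y$. Lemma \ref{signs}, used for both signs, gives
\begin{equation}\label{mass}
\sigma_I:=\sum_{p\in I}\frac1p\geq\alpha s_I,\qquad\text{where}\qquad s_I:=\sum_{y_I<p\leq y_Ie^{1/j^2}}\frac1p\asymp\frac1{j^2\log y_I}.
\end{equation}
In particular $\sum_{p\in\mathcal R_j}1/p\geq\alpha j/2$ by Mertens' theorem.

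Call $m$ \emph{regular} if $A(m)\neq0$, every $\mathcal R_j$ contains a prime factor of $m$, and no cell contains two, counted with multiplicity. Apply \eqref{one} with $\mathcal Q=\mathcal Z\cup\mathcal R_j$ to the $m$ with no prime factor in $\mathcal R_j$. Apply it with $\mathcal Q=\mathcal Z$ to $m/(pp')$ when $pp'\mid m$ and $p,p'$ share a cell. This shows that
\begin{equation}\label{irregular}
\#\{m\in[X,3X]:\ A(m)\neq0,\ m\text{ not regular}\}
\ll X\Delta\bigg(\sum_{j\geq K}e^{-\alpha j/2}+\sum_{z_K<p\leq p'\leq2p}\frac1{pp'}\bigg)\ll\frac{X\Delta}K.
\end{equation}

For regular $m$, let $p_j(m)$ be its least prime factor in $\mathcal R_j$, and let $I_j(m)$ be the cell containing this prime. Define the rounded size
\[
m^*:=m\prod_{j=K}^J\frac{y_{I_j(m)}}{p_j(m)}.
\]
As $\sum_{j\geq K}j^{-2}\leq\log2$, we have $m/2\leq m^*\leq m$. Hence the set
\[
\mathcal S:=\{m\text{ regular}:\ X/2\leq m^*\leq3X\}
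\]
lies in $[X/2,6X]$ and contains every regular $m\in[X,3X]$. As in \cite{J}, let $g$ be either of the multiplicative functions $\operatorname{sgn}A$ and $|\operatorname{sgn}A|$. Put
\[
F(t):=\sum_{m\in\mathcal S}\frac{g(m)}{m^{1+it}},\qquad P_I(t):=\sum_{p\in I}\frac{g(p)}{p^{1+it}}.
\]

Replacing the factor $p_j(m)$ of $m$ by any other prime of the same cell preserves regularity, the cells $I_K(m),\dots,I_J(m)$, and $m^*$. It therefore preserves $\mathcal S$. Given a set $L$ of levels, sort $m\in\mathcal S$ by the tuple $\mathbf I=(I_j)_{j\in L}$ of its cells $I_j(m)$ and by the cofactor $k=m/\prod_{j\in L}p_j(m)$. For each pair $(\mathbf I,k)$ that occurs, the primes $p_j(m)$, $j\in L$, range independently over their cells and do not divide $k$. Thus
\begin{equation}\label{factor}
F(t)=\sum_{\mathbf I}F_{\mathbf I}(t)\prod_{j\in L}P_{I_j}(t),\qquad F_{\mathbf I}(t):=\sum_k\frac{g(k)}{k^{1+it}},
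\end{equation}
where $k$ runs over the cofactors occurring with $\mathbf I$. These have the following properties:
\begin{enumerate}
\item[(a)] $X/(4Y)\leq k\leq6X/Y$, where $Y:=\prod_{j\in L}y_{I_j}=X^{o(1)}$;
\item[(b)] $k$ avoids $\mathcal Z$ and has at most one prime factor, with multiplicity, in each cell;
\item[(c)] for $j\in L$, no $p\in\mathcal R_j$ with $p\leq\max I_j$ divides $k$.
\end{enumerate}
When $L$ consists of one level we write $F_I$ for $F_{\mathbf I}$.

\subsection{The mean square}

Let $T_0:=(\log X)^{1/4}$, $T_1:=X\Delta/z_{K+1}$, and $\mathcal T:=\{t:T_0\leq|t|\leq T_1\}$. We first obtain a constant saving in each prime sum of high level.

\begin{lemma}\label{gap}
There is $\theta=\theta(n)\in(0,1)$ such that $|P_I(t)|\leq\theta\sigma_I$ for all $t\in\mathcal T$ and all cells $I$ of level $j\geq0.9J$.
\end{lemma}

\begin{proof}
Fix $r$ so large that $\binom{2r}r4^{-r}$, the constant term in the Fourier expansion of $\cos^{2r}$, is at most $\alpha/4$. We have $\log y_I\geq2^{0.81J^2}\geq(\log X)^{0.72}$. So \eqref{VK} and partial summation give
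\[
\sum_{y_I<p\leq y_Ie^{1/j^2}}p^{-1+2iht}\ll\frac1{T_0\log y_I}=o(s_I)\qquad(h\in\Z,\ 0<|h|\leq r).
\]
Choose a real $\omega$ with $|P_I(t)|=e^{i\omega}P_I(t)$. As $g$ is real-valued, $|P_I(t)|\leq\sum_{p\in I}|\cos(t\log p-\omega)|/p$. By H\"older's inequality, positivity, and \eqref{mass},
\[
\left(\frac{|P_I(t)|}{\sigma_I}\right)^{2r}\leq\frac1{\sigma_I}\sum_{y_I<p\leq y_Ie^{1/j^2}}\frac{\cos^{2r}(t\log p-\omega)}p\leq\Big(\frac\alpha4+o(1)\Big)\frac{s_I}{\sigma_I}\leq\frac12.
\]
Thus we may take $\theta=2^{-1/(2r)}$.
\end{proof}

\begin{prop}\label{meansquare}
We have $\|F\|_{\mathcal T}\ll\Delta/K$.
\end{prop}

\begin{proof}
We begin with a consequence of Lemma \ref{moments}(1). Let $G(t)=\sum_kb_kk^{-1-it}$ with $|b_k|\leq1$, where $k$ runs over integers in $[M,30M]$ satisfying (b). Then, for any cell $I$ and integer $\ell\geq1$,
\begin{equation}\label{amplify}
\|P_I^\ell G\|_{T_1}\ll(\ell+2)!\,\Delta\qquad\text{if }My_I^\ell\geq X/4.
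\end{equation}
Indeed, each integer in the support of $P_I^\ell G$ avoids $\mathcal Z$ and has at most $\ell+1$ prime factors in $I$, so its coefficient has modulus at most $(\ell+1)!$. The support is covered by $\ell+1$ intervals $[M',30M']$ with $M'\geq X/4$, and $T_1\leq X\Delta$.

Put $\beta_j:=1/10-1/j$. Call the level $j$ \emph{small} at $t$ if $|P_I(t)|\leq y_I^{-\beta_j}$ for all cells $I$ of that level. Let $E_j$ be the set of $t\in\mathcal T$ at which $j$ is the least small level, and let $E$ be the set of $t\in\mathcal T$ at which no level is small. It suffices to show that $\|F\|_{E_j}\ll\Delta/j^2$ and $\|F\|_E=o(\Delta)$.

\smallskip
\emph{The set $E_K$.} Use \eqref{factor} with $L=\{K\}$. Since $y_I\leq z_{K+1}$, Lemma \ref{moments}(1) gives $\|F_I\|_{T_1}\ll\Delta$. Hence, $K$ being large,
\[
\|F\|_{E_K}\leq\sum_Iy_I^{-\beta_K}\|F_I\|_{T_1}\ll K^22^{K^2+K}z_K^{-1/20}\Delta\leq\frac\Delta{K^2}.
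\]

\emph{The sets $E_j$ with $j>K$.} Let $I$ and $I'$ run over the cells of levels $j$ and $j-1$, respectively. For each pair let $\ell:=\lceil\log y_I/\log y_{I'}\rceil$, so that $y_I\leq y_{I'}^\ell\leq y_Iy_{I'}$ and $\ell\leq2^{3j}$. If $t\in E_j$, then some $I'$ has $|P_{I'}(t)|>y_{I'}^{-\beta_{j-1}}$, and for this $I'$ and every $I$ we have $y_I^{\beta_{j-1}}y_{I'}|P_{I'}(t)|^\ell\geq1$. Since $\beta_j-\beta_{j-1}\geq1/j^2$, the identity \eqref{factor} with $L=\{j\}$ gives
\[
|F(t)|\leq\sum_Iy_I^{-\beta_j}|F_I(t)|\leq z_j^{-1/j^2}\sum_{I,I'}y_{I'}\,|P_{I'}(t)^\ell F_I(t)|\qquad(t\in E_j).
\]
By (a) and (b), the bound \eqref{amplify} applies to each $P_{I'}^\ell F_I$. The number of $I$, the number of $I'$, and the quantities $y_{I'}$ and $(\ell+2)!$ are all at most $\exp(2^{j^2-j})=z_j^{1/2^j}$. Therefore
\[
\|F\|_{E_j}\ll z_j^{4/2^j-1/j^2}\Delta\leq\frac\Delta{j^2}.
\]

\emph{The set $E$.} For every $t\in E$, some cell $I$ of level $J$ has $|P_I(t)|>y_I^{-1/10}$. There are at most $\log X$ cells of this level. For each of them let $\ell:=\lceil\log X/\log y_I\rceil\leq(\log X)^{1/5}$. Then \eqref{amplify} with $G=1$ gives
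\[
|E|\leq\sum_Iy_I^{\ell/5}\|P_I^\ell\|_{T_1}^2\leq X^{1/5+o(1)}\leq X^{1/4}.
\]
Now use \eqref{factor} with $L=\{j:0.9J\leq j\leq J\}$. We bound the prime sums by Lemma \ref{gap}. We bound $\|F_{\mathbf I}\|_E$ by Lemma \ref{moments}(2), with $\mathcal Q$ consisting of $\mathcal Z$ and the primes excluded in (c). The result is
\[
\|F\|_E\ll\theta^{J/10}\Delta\prod_{j\in L}\Bigg(\sum_{I\text{ of level }j}\sigma_I\prod_{\substack{p\in\mathcal R_j\\p\leq\max I}}\left(1-\frac1p\right)\Bigg).
\]
The factor indexed by $j$ is at most the telescoping sum
\[
\sum_{p'\in\mathcal R_j}\frac1{p'}\prod_{\substack{p\in\mathcal R_j\\p<p'}}\left(1-\frac1p\right)=1-\delta(\mathcal R_j)\leq1.
\]
As $J\to\infty$ with $X$, we conclude that $\|F\|_E=o(\Delta)$.
\end{proof}

\subsection{Completion of the proof}

Suppose that $U\leq T=o(X\Delta)$, and put
\[
\psi(x;T):=T\sum_{\substack{x<m\leq xe^{1/T}\\m\in\mathcal S}}\frac{g(m)}m,\qquad\text{so that}\qquad
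\int_0^\infty\psi(x;T)x^{-it}\frac{\mathrm dx}x=F(t)\int_0^1e^{itv/T}\dd v.
\]
The last integral is both $1+O(|t|/T)$ and $O(\min\{1,T/|t|\})$. Plancherel's theorem thus gives
\[
\int_0^\infty|\psi(x;T)-\psi(x;U)|^2\frac{\mathrm dx}x\ll\int_{-\infty}^\infty|F(t)|^2\min\left\{\frac{|t|}U,1,\frac T{|t|}\right\}^2\dd t
\ll\Delta^2\left(\frac{T_0^2}{U^2}+\frac1{K^2}+\frac{T^2}{T_1^2}\right).
\]
Here we used Proposition \ref{meansquare} on $\mathcal T$, and Lemma \ref{moments}(1) on $[-T_0,T_0]$ and on the dyadic pieces of $|t|>T_1$. For fixed $K$ we have $T_0/U\to0$ and $T/T_1\to0$, so the right-hand side is $\ll\Delta^2/K^2$ for large $X$.

We combine the two choices of $g$ through the identity $1_{\pm A>0}=\frac12(|\operatorname{sgn}A|\pm\operatorname{sgn}A)$. Only integers $m\in[X,3X]$ occur in $\Phi^\pm(x;T)$ or $\Phi^\pm(x;U)$ for $x\in[X,2X]$, and each contributes at most $1/m$ to the integral of either function against $\mathrm dx/x$. Using \eqref{irregular} for $m\notin\mathcal S$ and the Cauchy--Schwarz inequality for the rest, we obtain
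\[
\int_X^{2X}|\Phi^\pm(x;T)-\Phi^\pm(x;U)|\frac{\mathrm dx}x\ll\frac\Delta K.
\]
The left-hand side does not depend on $K$, and $K$ is arbitrarily large, so it is $o(\Delta)$. By Markov's inequality and Lemma \ref{long},
\begin{equation}\label{final}
\Phi^\pm(x;T)\asymp\Delta\quad\text{for all }x\in[X,2X]\text{ outside a set of measure }o(X).
\end{equation}
For $10\leq T\leq U$, this is already contained in Lemma \ref{long}.

The hypotheses on $H$ say that $10\leq X/H=o(X\Delta)$, so \eqref{final} holds for $T=X/H$ and for $T=4X/H$. For $x\in[X,2X]$ we have $xe^{H/(4X)}\leq x+H\leq xe^{H/X}\leq3X$, and hence
\[
\frac H4\,\Phi^\pm(x;4X/H)\leq\mathcal N_f^\pm(x+H)-\mathcal N_f^\pm(x)\leq3H\,\Phi^\pm(x;X/H).
\]
Theorem \ref{main} follows. \qed

\begin{thebibliography}{99}

\bibitem{BSZ} J. Bourgain, P. Sarnak, and T. Ziegler, \emph{Disjointness of Moebius from horocycle flows}, in: From Fourier Analysis and Number Theory to Radon Transforms and Geometry, Dev. Math. 28, Springer, 2013, 67--83.

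\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{J} J. J\"a\"asaari, \emph{On the number of Hecke eigenvalues of the same sign on $\mathrm{GL}_n$}, arXiv:2609.10446.

\bibitem{LW} Y.-K. Lau and J. Wu, \emph{The number of Hecke eigenvalues of same signs}, Math. Z. 263 (2009), 959--970.

\bibitem{LiuWu} J. Liu and J. Wu, \emph{The number of coefficients of automorphic $L$-functions for $\mathrm{GL}_m$ of same signs}, J. Number Theory 148 (2015), 429--450.

\bibitem{MR1} K. Matom\"aki and M. Radziwi{\l}{\l}, \emph{Multiplicative functions in short intervals}, Ann. of Math. (2) 183 (2016), 1015--1056.

\bibitem{MR2} K. Matom\"aki and M. Radziwi{\l}{\l}, \emph{Multiplicative functions in short intervals II}, arXiv:2007.04290.

\bibitem{S} K. Soundararajan, \emph{The Liouville function in short intervals (after Matom\"aki and Radziwi{\l}{\l})}, S\'eminaire Bourbaki, Exp. 1119 (2016), arXiv:1606.08021.

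\bibitem{T} G. Tenenbaum, \emph{Moyennes effectives de fonctions multiplicatives complexes}, Ramanujan J. 44 (2017), 641--701.

\bibitem{WY} J. Wu and Y. Ye, \emph{Hypothesis H and the prime number theorem for automorphic representations}, Funct. Approx. Comment. Math. 37 (2007), 461--471.

\end{thebibliography}

\end{document}
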